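\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}\def\C{{\bf C}}\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\F{{\bf F}}
\def\Sg{\Sigma}\def\th{\theta}\def\lm{\lambda}\def\sg{\sigma}\def\bs{\setminus}
\def\hb{\hfill\vrule height0.18cm width0.14cm}
\newcommand{\st}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Non-hyperbolic closed characteristics and dynamical convexity of non-degenerate star-shaped hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
{\it Let $\Sg\subset\R^{2n}$ be a smooth non-degenerate compact star-shaped hypersurface with finitely many prime closed characteristics. We prove that at least $n$ of them are non-hyperbolic, for both parities of $n$, provided at most one good closed characteristic has Maslov-type index $-1$ ($n$ even) or index in $\{-2,0\}$ ($n$ odd). If there is no such closed characteristic, then either $\Sg$ is dynamically convex or it has at least $n+4$ ($n$ even) or $n+8$ ($n$ odd) prime ones. We also prove that $\Sg$ is dynamically convex unless at least two good closed characteristics have Conley--Zehnder index $n-2$.}
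\end{abstract}

\section{Introduction and main results}

Let $\Sg\subset\R^{2n}$, $n\ge2$, be a smooth compact hypersurface, strictly star-shaped about the origin. Let $H$ be half the square of its gauge function. A {\it closed characteristic} is a solution $(\tau,y)$ of
\begin{equation}
\dot y=JH'(y),\qquad y(\tau)=y(0)\in\Sg,\qquad \tau>0,
\end{equation}
taken up to time translation. It is {\it prime} if $\tau$ is the minimal period, and $y^m$ denotes its $m$-th iterate. We call $\Sg$ {\it non-degenerate} if $1$ is a Floquet multiplier of algebraic multiplicity exactly two for every closed characteristic. Then $y$ is {\it hyperbolic} if no other multiplier lies on the unit circle, and {\it elliptic} if all do. Throughout we assume:

\medskip
{\bf (F)} {\it $\Sg$ is non-degenerate and has finitely many prime closed characteristics $(\tau_k,y_k)$, $1\le k\le q$.}
\medskip

Write $i(y,m)$ for the Maslov-type index, $\mu(y^m)=i(y,m)+1$ for the Conley--Zehnder index, and $\Delta(y)$ for the mean index. A prime $y$ is {\it alternating} if the parity of $\mu(y^m)$ depends on $m$. Its even iterates are then {\it bad}, and all other closed characteristics are {\it good}. Let $M_j$ be the number of good closed characteristics, iterates included, with $\mu=j$. We call $\Sg$ {\it dynamically convex} if all closed characteristics have $\mu\ge n+1$.

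The expected bound $q\ge n$ was proved under (F) by Long and Zhu \cite{LoZ} for convex $\Sg$, and by Gutt and Kang \cite{GuK} when all indices satisfy $\mu\ge n-1$. Duan, Liu, Long and Wang \cite{DLLW1} proved it for {\it index perfect} $\Sg$. This means that the mean indices are positive and that no iterate has Maslov-type index $-1$ ($n$ even) or index in $\{-2,-1,0\}$ ($n$ odd). They obtained $n$ non-hyperbolic closed characteristics for even $n$, but only $n-1$ for odd $n$. Their hypotheses were relaxed, and the setting widened, in \cite{GGM,DLLW2,AbM}. Fan and Zhao \cite{FZ} recently proved $q\ge n$ when all mean indices are at least $1$. When these exceed $1$, they also showed that $q=n$ forces dynamical convexity.

\c Cineli, Ginzburg and G\"urel \cite{CGG2} excluded negative mean indices, and conjectured that (F) alone implies dynamical convexity. For dynamically convex $\Sg$ satisfying (F), they showed that there are exactly $n$ non-alternating and at most $\max\{0,n-3\}$ alternating prime closed characteristics \cite{CGG1,CGG3}.

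\st{Definition 1.1}{Put $\nu(\Sg)=M_0$ if $n$ is even, and $\nu(\Sg)=M_{-1}+M_1$ if $n$ is odd.}

Index perfect hypersurfaces have $\nu(\Sg)=0$.

\st{Theorem 1.2}{Let $\Sg$ satisfy (F).

(i) If $\nu(\Sg)\le1$, then $\Sg$ has at least $n$ non-hyperbolic prime closed characteristics.

(ii) If $\nu(\Sg)=0$, then $n$ of them can be chosen so that all their iterates have Maslov-type index congruent to $n$ modulo $2$. Moreover, either $\Sg$ is dynamically convex, or $q\ge n+4$ for even $n$ and $q\ge n+8$ for odd $n$.}

This follows from a result with no index hypothesis. Say that a prime $y$ has {\it type $+$} if $\mu(y)\equiv n+1\pmod 2$, and {\it type $-$} otherwise. Let $q_\pm$ count the non-alternating primes of type $\pm$. Put $\epsilon(y)=1$ if $y$ is alternating, and $\epsilon(y)=2$ otherwise.

\st{Theorem 1.3}{Let $\Sg$ satisfy (F). Then all mean indices are positive, and there are integers $r,r'\ge0$ such that
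\begin{equation}\label{main}
q_+-q_-=n+r-r',\qquad \sum_{y\ \rm of\ type\ -}\frac{\epsilon(y)}{\Delta(y)}=r+r'.
\end{equation}
If $\Sg$ is not dynamically convex, then $r\ge1$, $r'\ge1$ and $M_{n-2}\ge r+1\ge2$.}

\st{Corollary 1.4}{Let $\Sg$ satisfy (F).

(i) If $M_{n-2}\le1$, and in particular if all indices satisfy $\mu\ge n-1$, then $\Sg$ is dynamically convex.

(ii) If $n=3$ and $M_1\le1$, and in particular if $\Sg\subset\R^6$ is index perfect, then $\Sg$ has exactly three prime closed characteristics, all elliptic.

(iii) If $\Delta(y)\ge1$ for all primes of type $-$, then $\Sg$ is dynamically convex or $q\ge n+2$.}

\noindent{\bf Remark 1.5.} (a) We use two results on dynamically convex hypersurfaces satisfying (F). They have no hyperbolic closed characteristic \cite[Theorem A]{CGGM}. For $n=3$ they have exactly three prime ones, all elliptic \cite[Corollary B]{CGG3}. Everything else works for $C^3$ hypersurfaces. For these, Theorem 1.2 holds except that only $n-1$ of the closed characteristics are known to be non-hyperbolic when $n$ is odd and $\Sg$ is dynamically convex.

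(b) We do not prove that (F) alone implies dynamical convexity, or even $q\ge n$. Remark 5.1 identifies the missing inequality.

(c) Combining a bound on bar lengths \cite{GS} with the Smith inequality is the method of \cite{She,CGG1}, and Lemmas 2.3 and 3.1 build on it. The first identity in \eqref{main} refines the alternating sums of \cite{DLLW1,FZ}. Our product is a version of the join used in \cite{Giv,All}. Lemma 2.4 is an analogue of the level products of \cite{GoH}, and the insertion map in Section 4 is modelled on the equivariant pair-of-pants product \cite{Sei,ShZ}. The main steps are Propositions 4.1 and 4.3.

\medskip
We write $[a]$ and $\{a\}$ for the integer and fractional parts of $a$, and $\|a\|$ for its distance to $\Z$. We identify $\R^{2n}$ with $\C^n$ and $J$ with $i$. Homology has field coefficients unless stated otherwise.

\section{The dual action functional and its product}

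By Long's iteration formula \cite[Theorem 9.3.1]{Lon}, each prime $y$ has an integer $A$ and irrational numbers $\th_1,\dots,\th_e$, with $e\le n-1$, such that
\begin{equation}\label{iter}
\mu(y^m)=mA+\sum_{j=1}^e(2[m\th_j]+1)=m\Delta(y)+\sum_{j=1}^e(1-2\{m\th_j\}).
\end{equation}
Here $e=0$ if $y$ is hyperbolic, and $A$ is odd exactly when $y$ is alternating. We also use \eqref{iter} for $m<0$; then $y^m$ runs backwards and has period $m\tau<0$. Put $\lm_k=\Delta(y_k)/\tau_k$ and $\tau_0=\min\tau_k$. The numbers $m\tau_k$, $m\in\Z$, are called {\it singular}, and other real numbers {\it regular}.

Choose $c_0>0$ with $c_0|H''|\le\pi$ off the origin. For $|c|<c_0$ the function $G_c(z)=cH(z)+\pi|z|^2$ is uniformly convex. Let $G_c^*$ be its Fenchel dual. A {\it speed} of length $\ell$, a positive integer, is a step function $c:\R/\ell\Z\to(-c_0,c_0)$. Put $t(c)=\int_0^\ell c$. We only use speeds with $t(c)\ne0$ or $c=0$. Let
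$$E_\ell=\Big\{u\in L^2(\R/\ell\Z,\C^n)\ \Big|\ \int_0^\ell e^{2\pi is}u(s)\,ds=0\Big\}.$$
For $u\in E_\ell$, the solution $x_u$ of $-i\dot x+2\pi x=u$, $x(0)=0$, satisfies $x_u(\ell)=0$. Define
\begin{equation}
\Psi_c(u)=\int_0^\ell\Big(G^*_{c(s)}(u)-\frac12u\cdot x_u\Big)ds .
\end{equation}
This is the dual action functional, cf.\ \cite{Eke,Vit,LLW}. It is positively homogeneous of degree two and decreasing in $c$. Its critical points correspond, through $u=G_c'(z)$, to the $\ell$-periodic solutions of $\dot z=c(s)JH'(z)$. So each $y^m$ of period $t(c)$ gives a cone over a circle of critical points, all of value $0$. Put
$$C(c)=\{\Psi_c\le0\},\qquad X(c)=(C(c),C(c)\bs\{0\}),\qquad h_j(c)=H_{j+2n\ell-n}(X(c)).$$

We recall the usual finite-dimensional reduction. The form $\int u\cdot x_u$ has eigenvalue $\ell/(2\pi(k+\ell))$ on the mode $e^{2\pi iks/\ell}\C^n$, $k\neq-\ell$, while $(G_c^*)''\ge1/(3\pi)$. Let $E^0_\ell$ be spanned by the modes $-\ell<k\le\ell$. Then $\Psi_c$ is uniformly convex along $(E_\ell^0)^\perp$. Minimizing along these directions gives a homogeneous $C^1$ function $\psi_c$ on $E^0_\ell$, and $C(c)$ retracts fibrewise onto the graph of the minimizer over $\{\psi_c\le0\}$. Near a non-zero critical point the minimizer stays uniformly away from $0\in\C^n$, so the minimizer is $C^2$ there and $\psi_c$ is $C^3$. All this is equivariant under the translations preserving $c$.

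Along an increasing family of linear Hamiltonian systems, both the Morse index of the dual form and the Maslov-type index jump by the nullity. For the zero Hamiltonian they equal $2n\ell-2n$ and $-n$. The linearized flow of $H$ is trivial on the plane spanned by $y$ and $\dot y$, so along $y^m$ its Maslov-type index is $\mu(y^m)-1$. Hence the critical points given by $y^m$ have
\begin{equation}\label{index}
\text{nullity }2,\qquad\text{Morse index }2n\ell-n-1+\mu(y^m).
\end{equation}

\st{Lemma 2.1}{Let $c\le c'$ be speeds of the same length.

(i) If $(t(c),t(c')]$ contains no singular number, then $h(c)\to h(c')$ is an isomorphism. If $0\le t(c)<\tau_0$, then $h(c)$ is one-dimensional and lies in degree $n$.

(ii) If $0\notin[t(c),t(c')]$, the passage from $X(c)$ to $X(c')$ attaches one disc bundle over a circle for each $y^m$ with period in $(t(c),t(c')]$. Its relative homology in degree $j$ is $H_{j-\mu(y^m)}(S^1;o)$, where $o$ is the orientation system of the bundle. For constant speeds, $o$ is orientable exactly when $y^m$ is good.}

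\pf Along a strictly increasing segment of speeds $c_\th$ we have $\partial_\th\psi_{c_\th}<0$ on the unit sphere of $E_\ell^0$. So the sets $\{\psi_{c_\th}\le0\}$ in the sphere are the sublevel sets of one $C^1$ function. Its critical sets with $t(c_\th)\neq0$ are non-degenerate circles with indices \eqref{index}. Morse theory gives the claims when $0\notin[t(c),t(c')]$; if $c\le c'$ is not strict, compare both with $c'+\varepsilon$. For a constant speed, a generator of the stabilizer acts on the negative space with determinant $(-1)^{\mu(y^m)-\mu(y)}$, as in \cite[Section 4]{LLW}. This gives the statement on $o$.

The form $\Psi_0$ has weight $k/(4\pi(k+\ell))$ on the $k$-th mode. So $C(0)$ retracts onto the span $W_\ell$ of the modes $-\ell<k\le0$, which has dimension $2n\ell$. The same holds if $cH$ is replaced by a small positive multiple of $|z|^2$. Since $H$ lies between two positive multiples of $|z|^2$, interlacing the inclusions shows that $h(0)\to h(\varepsilon)$ is an isomorphism for small $\varepsilon>0$. Any two speeds with the same total $t(c)\neq0$ are joined by a chain of inclusions as in (i), obtained by subdividing the segment between them. This gives the remaining claims. \hb

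\medskip
Write $*$ for concatenation. Since $x_u(\ell)=0$, we have $\Psi_{c*c'}(u*u')=\Psi_c(u)+\Psi_{c'}(u')$. So concatenation gives an associative product
$$h_i(c)\otimes h_j(c')\to h_{i+j-n}(c*c'),$$
compatible with inclusions. By translating the circle, $u'$ may equally be inserted at any integer point.

\st{Lemma 2.2}{Up to isomorphism, $h(c)$ depends only on $t(c)$. Suppose that $0\le t(c')<\tau_0$ and that $[t(c),t(c)+t(c')]$ contains no singular number. Then multiplication by a non-zero element of $h(c')$, on either side, is an isomorphism on $h(c)$.}

\pf By Lemma 2.1 and associativity, it suffices to treat regular $t(c)$ and $c'=0$ of length one. Write $E_1=Z\oplus Z'$, where $Z=W_1$ consists of the constants and $\Psi_0$ is positive definite on $Z'$. For $u\in E_{\ell+1}$ put $w=\int_\ell^{\ell+1}e^{2\pi is}u\,ds$. The kernel of $u\mapsto w$ is $E_\ell\oplus E_1$. Choose a complement, and let $(u_1,z,z',w)$ be the resulting coordinates.

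On $[\ell,\ell+1]$ the function $G^*$ is quadratic, and $x_z=z(1-e^{-2\pi is})/2\pi$. Therefore $\Psi_{c*0}(u+z)=\Psi_{c*0}(u)+z\cdot w/2\pi$ for $z\in Z$. By Hadamard's lemma,
$$\Psi_{c*0}=\Psi_c(u_1)+\Psi_0(z')+w\cdot\xi,\qquad \xi=\frac z{2\pi}+R(u_1,z',w),$$
where $R$ is continuous and homogeneous of degree one. We may use $\xi$ as a coordinate in place of $z$. Since $0$ is a regular value of $\psi_c$ on the sphere, $X(c*0)$ is the $2n$-fold suspension of $X(c)$, realized by $C(c)\times\{z'=0,\ w=-\xi\}$. Deform $w=-\th\xi$ from $\th=1$ to $\th=0$, and then shrink $R$ to zero. This turns the suspension map into the concatenation $C(c)\times Z\to C(c*0)$. \hb

\medskip
We now write $h(t)$ for these groups and put $D(t)=\dim h(t)$. By Lemma 2.1, $D$ is right-continuous, and $h(t)$ has Euler characteristic $(-1)^n$ for $t\ge0$.

\st{Lemma 2.3}{$D$ is bounded on $\R$. There are constants $D_0$ and $C_0>n$, independent of the field, such that for $t>0$ we have $D(t)\le D_0$, and $h_j(t)\ne0$ implies $|j-\lm_kt|\le C_0$ for some $k$.}

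\pf Fix a constant speed $c_*>0$ of large length $\ell_*$. Comparing $H$ with a multiple of $|z|^2$, we see that $C(c_*)$ contains the span of $W_{\ell_*}$ and the mode $k=1$. So the generator of $h(0)$ maps to zero in $h(c_*)$. By Lemma 2.2, the map $h(c*0)\to h(c*c_*)$ is zero for regular $t=t(c)$. Thus $h(t)$ is a quotient of the relative homology.

If $t\notin[-c_*\ell_*,0]$, Lemma 2.1(ii) bounds this homology by two classes for each iterate with period in $(t,t+c_*\ell_*]$. The number of such iterates is uniformly bounded, and \eqref{iter} gives the degrees. Only finitely many groups occur for the remaining $t$. \hb

\medskip
Suppose $t(c)=m\tau$ for a prime $(\tau,y)$, and let $u\ne0$ be a critical point given by $y^m$. By the Morse lemma and \eqref{index}, the group $H_*(C(c),C(c)\bs\{u\})$ is one-dimensional. It corresponds to the degree $\mu(y^m)+1$. Because $C(c)$ is a cone, the point $0$ in $X(c)$ may be replaced by a large ball, and so $h(c)$ maps to this group. We say that a homogeneous class {\it passes through $y$} if its image is non-zero. This does not depend on $u$, since the critical cone is a connected non-degenerate critical manifold.

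\st{Lemma 2.4}{Let $t(c)=m\tau$ and $t(c')=m'\tau$, where $m$, $m'$ and $m+m'$ are non-zero and
$$\mu(y^{m+m'})=\mu(y^m)+\mu(y^{m'})-(n-1).$$
If $\alpha\in h(c)$ and $\alpha'\in h(c')$ pass through $y$, then so does $\alpha\alpha'$.}

\pf Choose critical points $u,u'$ whose solutions have the same initial point. Then $u*u'$ is critical. Concatenation is injective, so it induces a product of the local groups at $u$, $u'$ and $u*u'$, compatible with the global product.

The local generators at $u$ and $u'$ are $C^1$ discs in $C(c)$ and $C(c')$, of dimension equal to index plus nullity. By \eqref{index} and the hypothesis, the dimension of their product is the index plus the nullity at $u*u'$. The Hessian of $\Psi_{c*c'}$ is non-positive on the tangent space of the product disc and positive on $(E^0)^\perp$. So this tangent space projects injectively to $E^0$, onto a maximal non-positive subspace for the Hessian of $\psi_{c*c'}$. Such a subspace projects isomorphically onto the sum of the null and negative spaces. Hence the product disc is a local generator. \hb

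\section{Smith theory and index recurrence}

In this section the field is $\F_p$, with $p$ an odd prime, and $G=\Z/p$. Let $\sg$ be the generator of $H^2(BG)$. We use two classical facts on finite $G$-CW pairs $X$ \cite[Chapter 3]{AP}. First, $H_G^*(X)\to H_G^*(X^G)$ is an isomorphism after inverting $\sg$. Second, $\dim H^*(X^G)\le\dim H^*(X)$. If equality holds, $X$ is {\it formal}: $H_G^*(X)$ is a free $H^*(BG)$-module and maps onto $H^*(X)$. By the finite-dimensional reduction these facts apply to our pairs.

If $c$ has length $p\ell$ and period $\ell$, then $G$ acts on $X(c)$ by translation, with fixed set $X(c|_{[0,\ell]})$. Thus $D(t)\le D(pt)$. By Lemma 2.3 we can choose an open interval $I\subset(0,\infty)$ of regular numbers on which $D(t)+D(-t)$ attains its maximum over regular $t>0$. Then $D$ takes a single value on $\bigcup_{a\ge0}p^aI$, and a single value on $\bigcup_{a\ge0}(-p^aI)$. We call such an $I$ {\it stable}.

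\st{Lemma 3.1}{Let $I$ be stable, and let $t\in\pm p^aI$, $a\ge1$, be singular. Suppose that every iterate $y_k^m$ of period $t$ has $p\nmid m$. Then on crossing $t$ the polynomial $\sum_j\dim h_j\,\zeta^j$ changes by
$$(\zeta-\zeta^{-1})\sum\zeta^{\mu(y_k^m)},$$
the sum being over the good iterates of period $t$. For each of these iterates, some class in $h(t)$ passes through $y_k$.}

\pf Take constant speeds of length divisible by $p$, with total times just below and just above $t$. Both pairs are formal. The group $G$ acts freely on the critical circles, so the relative equivariant cohomology is $\sg$-torsion. Hence restriction from the larger pair to the smaller is injective, and the equivariant connecting map is onto.

The Thom class of each good circle lifts to equivariant cohomology, so it lies in the image of the ordinary connecting map. Bad circles contribute nothing, as $p$ is odd. Since $D$ does not change, the rank of the ordinary connecting map is half the dimension of the relative cohomology. So its image is exactly the span of the Thom classes. Dually, each good circle kills a class of degree $\mu-1$, and its top class, of degree $\mu+1$, lifts to $h(t)$. \hb

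\medskip
Let $\th_{kj}$ be the numbers in \eqref{iter} for $y_k$. The next lemma is a form of the common index jump theorem \cite{LoZ}, with a divisibility condition added.

\st{Lemma 3.2}{Given $L>0$, the following holds for all large primes $p$ and all $\eta>0$. Every sufficiently long interval contains a number $T$ such that:

(i) there are even integers $m_k$ with $|m_k\tau_k-T|<\eta$ and $\|m_k\th_{kj}\|<\eta$ for all $k,j$;

(ii) no number $pm\tau_k$, $m\in\Z$, lies in $[T-L,T+L]$.}

\pf Let $\Gamma$ be the closure of the line $\gamma(t)=(t/2\tau_k,\ t\th_{kj}/\tau_k)_{k,j}$ modulo integers. It is a torus, on which each $t/\tau_k$ defines a non-trivial character. Choose a point of $\Gamma$ where none of these characters vanishes. For large $p$ there is a $p$-torsion point $g$ close to it. So all these characters are at distance at least $2\delta$ from $\Z$ at $g$, with $\delta>0$ independent of $p$.

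The times $t$ at which $\gamma(t)$ is very close to $g$ have bounded gaps. For such $t$ put $T=pt$. Then $\gamma(T)$ is close to $0$, which gives (i). Also $|T-pm\tau_k|\ge p\tau_0\delta>L$. \hb

\medskip
For small $\eta$, let $s_k$ be the sum over $j$ of the signs of the small numbers $m_k\th_{kj}$ modulo $\Z$. Then $|s_k|\le n-1$. We have $s_k=0$ if $y_k$ is hyperbolic, and $s_k\equiv\mu(y_k)\pmod 2$ if $y_k$ is non-alternating. By \eqref{iter} there are even integers $d_k$, with $|d_k-\lm_kT|<1/2$, such that
\begin{equation}\label{jump}
\mu(y_k^{m_k})=d_k+s_k,\qquad \mu(y_k^{m_k+l})=d_k+\mu(y_k^l)\quad\text{for }0<|l|\le L/\tau_k+1 .
\end{equation}
Let $B_j$ be the number of non-alternating $y_k$ with $s_k=j$.

\st{Proposition 3.3}{All mean indices are positive. There are integers $N_+=N_-+1$ with the following properties, where $N(j)=N_+$ for $j\equiv n+1$ and $N(j)=N_-$ for $j\equiv n\pmod2$.

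(i) $M_j\le M_{j+2}$ for all $j$, $M_j=0$ for $j\le1-n$, and $M_j=N(j)$ for $j\ge n$.

(ii) For every small $\eta$ the $m_k$ can be chosen so that $B_j=N(j)-M_j-M_{-j}$ for all $j$.

(iii) For all large $p$, we have $D=N_++N_-$ on every stable interval.}

\pf Take $L$ large, then $p$ large and a stable $I$. Choose a large $T$ as in Lemma 3.2, with $\eta$ small and $[T-L,T+L]\subset p^aI$. For each distinct value $\lm$ among the $\lm_k$, the integer $d_k=d_\lm$ depends only on $\lm$. For $|t|\le L$ put
$$P_\lm(t)=\sum_{|j-\lm(T+t)|\le C_0}\dim h_j(T+t)\,\zeta^{j-d_\lm}.$$
As $T$ is large, these ranges of $j$ are disjoint. By Lemma 2.3 they contain all of $h(T+t)$. The exponents of $P_\lm(t)$ lie within $C_0+1$ of $\lm t$.

By Lemma 3.1, the number $P_\lm(t)|_{\zeta=1}\le D_0$ is constant. The sum of the exponents, counted with multiplicity, increases by $2$ at each good iterate with $\lm_k=\lm$. If $\lm\le0$, the total increase over $[0,L]$ is at most $2D_0(C_0+1)$. This is impossible for large $L$. So all mean indices are positive. By \eqref{iter}, each $M_j$ is finite and $M_j=0$ for $j\le1-n$.

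Put $P=\sum_\lm P_\lm$. For a small $\delta>\eta$, write $P(\pm\delta)=\sum_jQ^\pm_j\zeta^j$. The coefficients are non-negative and vanish for $|j|>C_0+2$. By Lemma 3.1 and \eqref{jump}, the good iterate $y_k^{m_k+l}$ changes $P$ by $(\zeta-\zeta^{-1})\zeta^{\mu(y_k^l)}$ for $l\ne0$. Since $m_k$ is even, this iterate is good exactly when $y_k^l$ is. The exponents of $P(L)$ tend to $+\infty$ with $L$, and those of $P(-L)$ tend to $-\infty$. Comparing coefficients gives
\begin{equation}\label{Q}
Q_j^+=M_{j+1}-M_{j-1}=Q^-_{-j}
\end{equation}
in any prescribed finite range of $j$, once $L$ is large. In particular $Q^+$ is independent of the choices, and \eqref{Q} holds for all $j$.

Let $N(j)$ be the sum of the $Q_i^+$ with $i\not\equiv j\pmod 2$. The Euler characteristic of $h$ gives $N_+=N_-+1$, and the total dimension gives (iii). The iterates with $l=0$ give
$$P(\delta)-P(-\delta)=(\zeta-\zeta^{-1})\sum_jB_j\zeta^j.$$
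Summing the coefficients in degrees $j+1,j+3,\dots$ and using \eqref{Q} gives (ii). Finally, (i) follows from $Q^+\ge0$ and from (ii), because $B_j=0$ for $j\ge n$. \hb

\section{Two applications of localization}

Call a prime $y$ {\it definite} if it is non-alternating, $e=n-1$ in \eqref{iter}, and for every $\eta>0$ some integer $m\neq0$ satisfies $\{m\th_j\}<\eta$ for all $j$. Since there are finitely many primes, Proposition 3.3 shows that
\begin{equation}\label{def}
M_{n-1}<N_+\ \Longrightarrow\ B_{n-1}>0\ \Longrightarrow\ \text{some prime is definite}.
\end{equation}

\st{Proposition 4.1}{If some prime $(\tau,y)$ is definite, then $N_-=0$.}

\pf {\it Step 1: choices.} Take a prime $p$ so large that Proposition 3.3(iii) applies and $\tau/p<\tau_0/(q+1)$. We also require that $p$ divides neither the numerator nor the denominator of any rational ratio $\tau_k/\tau$, nor the number of components of the closure of $\Z(\th_1,\dots,\th_{n-1})$ in the torus. Let $I$ be stable, and fix $\eta>0$ with $p\eta<\min_j\|\th_j\|$.

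The multiples of $(\th_1,\dots,\th_{n-1})$ in each residue class modulo $p$ are dense in that closure. So the integers $m$ with $p\nmid m$ and $\{m\th_j\}<\eta$ for all $j$ have bounded gaps. For large $a$, choose two of them, $K>0$ and $-K'<0$, such that
$$[K\tau,(K+1)\tau]\cup[K'\tau,(K'+1)\tau]\subset p^aI .$$
Take constant speeds $c_+,c_-,c$ of lengths $\ell,\ell,p\ell$, where $p\mid\ell$, with
$$t(c_+)=K\tau,\qquad t(c_-)=-K'\tau,\qquad t(c)=(pK'+1)\tau .$$
By the choice of $p$, Lemma 3.1 applies at these three times. It gives classes $\alpha_\pm\in h(c_\pm)$ and $\alpha\in h(c)$ passing through $y$.

{\it Step 2: a non-zero product.} Insert a loop of $C(c_-)$ at each of the $p$ points $0,\ell,\dots,(p-1)\ell$. Then insert a loop of $C(c_+)$ after each of these. This gives $G$-equivariant maps
\begin{equation}\label{ins}
X(c)\times X(c_-)^p\times X(c_+)^p\longrightarrow X(c')\times X(c_+)^p\longrightarrow X(c''),
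\end{equation}
where $G$ permutes the inserted loops cyclically, $t(c')=\tau$ and $t(c'')=(pK+1)\tau$. By stability, $X(c)$ and $X(c'')$ are formal.

Perform the insertions one at a time. The iteration number goes from $pK'+1$ down to $1$ in steps $-K'$, and then up to $pK+1$ in steps $K$. Because $p\eta<\|\th_j\|$, every step $m\mapsto m+m'$ satisfies $[(m+m')\th_j]=[m\th_j]+[m'\th_j]$. As $e=n-1$, formula \eqref{iter} gives the hypothesis of Lemma 2.4. So the image of $\alpha\otimes\alpha_-^{\otimes p}\otimes\alpha_+^{\otimes p}$ in $h(c'')$ is non-zero.

{\it Step 3: the product on the fixed sets.} Let $\bar c$ be the restriction of $c$ to $[0,\ell]$. On the fixed sets, the first map in \eqref{ins} is given by the product
\begin{equation}\label{fix}
h(\bar c)\otimes h(c_-)\to h(\bar c*c_-),\qquad t(\bar c*c_-)=\tau/p .
\end{equation}
We claim that \eqref{fix} is non-zero. Suppose it is zero. By formality there is $\omega\in H_G^*(X(c''))$ whose underlying ordinary class is non-zero on the image found in Step 2. The pull-back of $\omega$ under \eqref{ins} vanishes on the fixed set, so it is $\sg$-torsion.

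A cycle $b$ representing $\alpha_-\otimes\alpha_+$ gives a $G$-invariant cycle $b^{\otimes p}$. By the equivariant Eilenberg--Zilber theorem, slant product with $b^{\otimes p}$ is an $H^*(BG)$-linear map to $H_G^*(X(c))$ which lifts the ordinary slant product. It sends the pull-back of $\omega$ to a torsion element of a free module, hence to zero. But the underlying ordinary class is non-zero on $\alpha$. This contradiction proves the claim.

{\it Step 4.} Choose $\beta\in h(\bar c)$ and $\beta'\in h(c_-)$ with $\beta\beta'\ne0$. The interval $(K'\tau,K'\tau+\tau_0)$ contains at most $q$ singular numbers. So it contains an interval $[t,t+\tau/p]$ with none. By Lemma 2.2, multiplication by $\beta\beta'$ is injective on $h(t)$. Hence multiplication by $\beta'$ embeds $h(t)$ in $h(t-K'\tau)$, which is one-dimensional. Since $t\in p^aI$, we get $N_++N_-=D(t)\le1$. \hb

\medskip
We now use the full circle action. For a constant speed $c=t/\ell$ with $t>0$ regular, put
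$$V_t=\{\psi_c>0\}\cup\{0\}\subset E_\ell^0,\qquad Y_t=(V_t,V_t\bs\{0\}),\qquad A_j(t)=H_{S^1}^{2n\ell+n-j}(Y_t).$$
The coefficients are $\Q$ or $\Z_{(p)}$. The generator $\sg$ of $H^2(BS^1)$ lowers $j$ by two. As $\dim E^0_\ell=4n\ell$, Alexander duality identifies the corresponding ordinary cohomology group with $h_j(t)$. So the Gysin sequence reads
\begin{equation}\label{gys}
h_{j+1}(t)\to A_{j+2}(t)\xrightarrow{\ \sg\ }A_j(t)\to h_j(t).
\end{equation}
The sets $V_t$ shrink as $t$ grows. Suppose that the iteration numbers at a singular time are invertible in the coefficient ring. Then \eqref{index} and the Thom isomorphism give an exact sequence
\begin{equation}\label{les}
R_{j+1}\to A_{j+1}(t^-)\to A_{j+1}(t^+)\to R_j\to A_j(t^-),
\end{equation}
where $R_j$ is free on the good iterates of that period with index $j$. Over $\Q$, the rank of $A_{j+1}(t^+)\to R_j$ is called the number of {\it births} of index $j$ at that time. The rank of $R_j\to A_j(t^-)$ is the number of {\it deaths}.

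\st{Lemma 4.2}{Let $b_j=1$ for $j\in\{n+1,n+3,\dots\}$ and $b_j=0$ otherwise. There are unique integers $U_j\ge0$, vanishing for $j\le1-n$, such that
\begin{equation}\label{morse}
M_j=b_j+U_j+U_{j-1}.
\end{equation}
We have $U_{j+2}=U_j$ for $j\ge n$. There is a constant $C_1$, independent of $\ell$, such that for $j\equiv n\pmod2$ and $j<c_0\ell\min\lm_k-C_1$, the total number of births of index $j$ is $U_j$.}

\pf Work over $\Q$. For small $t$, the module $A(t)$ is free on one generator of degree $n$, by Lemma 2.1. By \eqref{les}, $A(t)[\sg^{-1}]$ does not depend on $t$. Now take $t$ close to $c_0\ell$ and $j$ in the stated range, with $C_1$ large. All iterates of index at most $j+1$ have period less than $t$. By \eqref{gys} and Lemma 2.3, $A_{j+1}(t)$ equals its localization. So $\dim A_{j+1}$ has increased by $b_j$ in total.

Let $U_j$ count the deaths of index $j+1$. Then there are $b_j+U_j$ births of index $j$. Adding births and deaths gives \eqref{morse}. That relation determines the $U_j$ recursively, so they do not depend on $\ell$. The periodicity follows from \eqref{morse} and Proposition 3.3(i). \hb

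\medskip
Relation \eqref{morse} is the Morse relation of \cite{Vit,LLW}. What we need in addition is the following.

\st{Proposition 4.3}{If $U_j>0$ for some $j\equiv n\pmod2$, then $U_n>0$.}

\pf Suppose that $U_n=0$. Then $U_i=0$ for all $i\ge n$ with $i\equiv n\pmod 2$.

For every large $\ell$, a birth of index $j$ occurs at one of finitely many times. Just after that time, $H^{\rm odd}_{S^1}(Y_t;\Q)\ne0$ for $t$ in an open interval $I$ of regular numbers, with $\sup I$ bounded independently of $\ell$. Fix $\ell$ so large that $c_0\ell\min\lm_k>2\sup I\cdot\max\lm_k$. Fix $L>\sum_kC_0/\lm_k$, and an odd prime $p$ to which Lemma 3.2 applies. From now on the coefficients are $\Z_{(p)}$.

{\it Step 1: odd cohomology persists.} Let $Y=Y_t$ have length $\ell'$, and let $Y'=Y_{pt}$ have length $p\ell'$, with $pt$ regular. We claim that $H^{\rm odd}_{S^1}(Y)\ne0$ implies $H^{\rm odd}_{S^1}(Y')\ne0$.

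The fixed set of $\Z/p$ in $Y'$ is $Y$, on which the circle acts through its $p$-fold covering. Write $\widetilde Y$ for $Y$ with this action. Outside the fixed set, all stabilizers have finite order prime to $p$. So the relative equivariant cohomology vanishes in large degrees, and
$$H^*_{S^1}(Y')[\sg^{-1}]\cong H^*_{S^1}(\widetilde Y)[\sg^{-1}].$$
The Borel construction of $\widetilde Y$ is a circle bundle over $Y_{S^1}\times BS^1$ with Euler class $\sg_0-p\sg$. Here $\sg_0$ is the generator for the original action on $Y$. Put $\mathcal H=H^{\rm odd}_{S^1}(Y)$. By the Gysin sequence, $\mathcal H[\sg]/(\sg_0-p\sg)$ embeds in $H^{\rm odd}_{S^1}(\widetilde Y)$. This module maps onto $(\mathcal H/(p,\sg_0)\mathcal H)[\sg]$. The latter is non-zero, by Nakayama's lemma in the lowest degree of $\mathcal H$, and it is free over $\F_p[\sg]$. So $H^{\rm odd}_{S^1}(\widetilde Y)$ is not $\sg$-torsion, and the claim follows.

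{\it Step 2: a contradiction at large period.} For large $a$, Lemma 3.2 gives an interval $[T-L,T+L]\subset p^aI$ in which all iteration numbers are prime to $p$. Use the length $p^a\ell$. By Step 1, for regular $t$ in this interval we can define
$$m(t)=\max\{i\equiv n+1\ ({\rm mod}\ 2)\mid A_i(t)\ne0\}.$$
The iterates with periods in this interval have indices at least $n$. By the choice of $\ell$, these indices lie in the range of Lemma 4.2. So there is no birth of index $i\equiv n$ in this interval. For such $i$, the map $A_{i+1}(t^+)\to R_i$ in \eqref{les} vanishes over $\Q$. Since $R_i$ is free, it also vanishes over $\Z_{(p)}$. Thus $A_{i+1}(t^-)\to A_{i+1}(t^+)$ is onto, and $m(t)$ is non-increasing.

By \eqref{gys}, $A_{m(t)}(t)$ embeds in $h_{m(t)}(t;\Z_{(p)})$. Hence $h_{m(t)}(t;\F_p)\ne0$, and Lemma 2.3 gives $|m(t)-\lm_kt|\le C_0$ for some $k$. As $m$ is non-increasing and $\lm_k>0$, a given $k$ can occur only on a set of diameter at most $2C_0/\lm_k$. Therefore $2L\le\sum_k2C_0/\lm_k$, contrary to the choice of $L$. \hb

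\section{Proofs of the main results}

\noindent{\bf Proof of Theorem 1.3.} The mean indices are positive by Proposition 3.3. Put $r=U_n$ and $r'=U_{n-1}$. By \eqref{morse},
$$N_-=M_n=r+r',\qquad N_+=r+r'+1 .$$
Counting the good iterates of type $-$ with index at most $R$, and letting $R\to\infty$, gives the second identity in \eqref{main}. By Proposition 3.3(ii) and \eqref{morse},
\begin{align*}
q_+-q_-&=\sum_{|j|<n}(-1)^{j-n-1}B_j\\
&=nN_+-(n-1)N_--2\sum_{|j|<n}(-1)^{j-n-1}M_j\\
&=n+N_--2r'=n+r-r'.
\end{align*}

{\bf Case 1:} $M_{n-1}<N_+$. By \eqref{def} and Proposition 4.1, $N_-=0$. So $M_j=0$ for all $j\equiv n$, and \eqref{morse} gives $M_j=b_j$ for all $j$. Primes are good, so they have $\mu\ge n+1$. By \eqref{iter}, $\mu(y^{m+1})\ge\mu(y^m)+\mu(y)-(n-1)$. Hence $\Sg$ is dynamically convex.

{\bf Case 2:} $M_{n-1}=N_+$. Then \eqref{morse} gives
\begin{equation}\label{last}
U_{n-2}=N_+-r'=r+1 .
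\end{equation}
Proposition 4.3 now gives $r\ge1$. Moreover $r+1\le M_{n-2}\le M_n=r+r'$, so $r'\ge1$. \hb

\medskip
\noindent{\bf Proof of Theorem 1.2.} If $\Sg$ is dynamically convex, then $M_{n-1}=0$ and we are in Case 1 above. So $q_+=n$, and $B_j=1$ for $j=1-n,3-n,\dots,n-1$. The primes with $s_k\ne0$ are non-hyperbolic. This accounts for all $n$ of them when $n$ is even, and for $n-1$ when $n$ is odd. The remaining one is non-hyperbolic by \cite[Theorem A]{CGGM}.

Suppose from now on that $\Sg$ is not dynamically convex, so that $r,r'\ge1$. Write $\nu=\nu(\Sg)$.

{\it $n$ is even.} We have $q_-\ge B_0=r+r'-2\nu$. So \eqref{main} gives
$$q_+\ge n+2r-2\nu\ge n+2-2\nu .$$
These $q_+$ primes have odd $s_k$, so they are non-hyperbolic. All their iterates have even Maslov-type index. This proves (i). If $\nu=0$, then also $q\ge q_++q_-\ge(n+2)+2$, which proves (ii).

{\it $n$ is odd.} We have $q_-\ge B_1+B_{-1}=2(r+r'-\nu)$. These $q_-$ primes have odd $s_k$, so they are non-hyperbolic. Since $B_0\le N_+$, the number of non-hyperbolic, non-alternating primes of type $+$ is at least
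\begin{equation}\label{plus}
q_+-N_+=n-1-2r'+q_- .
\end{equation}
So the total number of non-hyperbolic primes is at least
$$n-1-2r'+2q_-\ge n-1+4r+2r'-4\nu\ge n+5-4\nu .$$
This proves (i). If $\nu=0$, then \eqref{plus} is at least $n-1+2r>n$, and all iterates of these primes have odd Maslov-type index. Moreover $q\ge n+r-r'+2q_-\ge n+5r+3r'\ge n+8$. This proves (ii). \hb

\medskip
\noindent{\bf Proof of Corollary 1.4.} Part (i) is immediate from Theorem 1.3. Part (ii) follows from (i) and \cite[Corollary B]{CGG3}. For (iii), let $q'$ count the alternating primes of type $-$. By \eqref{main}, $r+r'\le2q_-+q'$. Hence
$$q\ge q_++q_-+q'=n+r-r'+2q_-+q'\ge n+2r,$$
and $r\ge1$ unless $\Sg$ is dynamically convex. \hb

\medskip
\noindent{\bf Remark 5.1.} By \eqref{last}, the inequality $U_{n-2}\le U_n$ would exclude Case 2. It would therefore prove that (F) implies dynamical convexity. Proposition 4.3 proves only that $U_n=0$ implies $U_{n-2}=0$. The localization used there preserves the parity of degrees but not the degrees themselves, and we do not know how to obtain the full inequality.

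\end{document}
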